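\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{{\varepsilon}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{{\bf a}}
\newcommand{\indiq}{{{\mathbf 1}}}
\newcommand{\intoi}{\int_0^\infty}
\newcommand{\intrd}{\int_\rd}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[The Kozachenko-Leonenko estimator under minimal regularity]
{On the Kozachenko-Leonenko entropy estimator under minimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

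\begin{abstract}
For an arbitrary density $f$ on $\rd$, we show that the variance of the Kozachenko-Leonenko
estimator is of order $1/N$ if and only if $\log f(X)$ and $\log(2+|X|)$ are square integrable,
and that the central limit theorem of Delattre and Fournier then holds with no further assumption.
We next show that $\beta$ derivatives in $L^2$ suffice to expand the bias up to $o(N^{-2\beta/d})$,
for every $\beta<d/2$. By subsampling and extrapolation, we obtain an estimator which is efficient
as soon as $\beta>d/4$, in every dimension, for a class that includes unbounded, discontinuous and
heavy-tailed densities. The threshold $d/4$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The setting}

Let $X_1,\dots,X_{N+1}$ be independent with common density $f$ on $\rd$. We want to estimate
$H(f)=-\intrd f(x)\log f(x)\dd x$. Fix any norm $|\cdot|$, denote by $B(x,r)$ its closed balls and by
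$v_d$ the volume of $B(0,1)$. Let $R^N_{i,k}$ be the distance from $X_i$ to its $k$-th nearest
neighbor in the sample. The estimator of Kozachenko and Leonenko \cite{kl} is
\begin{equation}\label{mh}
H_N=\frac1{N+1}\sum_{i=1}^{N+1}\log Y^N_i+\gamma+\log v_d,\qquad Y^N_i=N(R^N_{i,1})^d,
\end{equation}
where $\gamma$ is Euler's constant. It imitates the empirical mean
$$
H_N^*=-\frac1{N+1}\sum_{i=1}^{N+1}\log f(X_i),
$$
which cannot be computed from the data and has asymptotic variance $\tau^2(f)=\Var(\log f(X_1))$.
Our aim is to find how much regularity a central limit theorem for $H_N$ really requires,
first around $\E[H_N]$, then around $H(f)$.

\subsection{Heuristics}

Two observations guide the paper.

\vip

If two densities are at distance $\e$ in $L^1$, their samples can be coupled so as to differ in about
$\e N$ points. Each of these points affects a bounded number of edges of the nearest neighbor graph.
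The fluctuations of $H_N$ should thus depend continuously on $f\in L^1$, uniformly in $N$,
so that smoothness should play no role in them.

\vip

Smoothness does matter for the bias, which comes from replacing $f(x)$ by its mean on a ball of radius
$r\simeq N^{-1/d}$. With $\beta$ derivatives, this mean can be expanded only up to $r^\beta$.
But the bias is an integral in $x$, built from correlations $\int\prod_i f(x+rz_i)\dd x$. In such an
integral, derivatives can be shared between the factors by integration by parts. One may therefore
hope to reach the order $r^{2\beta}$.

\subsection{Motivation}

A confidence interval of length $N^{-1/2}$ requires a bias in $o(N^{-1/2})$. The two orders above
lead respectively to the thresholds $d/2$ and $d/4$ for $\beta$. For compactly supported densities
bounded from below, the right threshold is $d/4$: see Bickel and Ritov \cite{br} and Birg\'e and
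Massart \cite{bm} for lower bounds, and Laurent \cite{la} for an efficient estimator. Nearest neighbor
methods can handle unbounded supports, and the question is whether one has to pay for this with twice
as many derivatives. This gap is pointed out by Berrett, Samworth and Yuan after
\cite[Theorem 1]{bsy}.

\subsection{Available results}\label{avail}

Our starting point is the paper of Delattre and Fournier \cite{df}. Set $f(B)=\int_Bf(x)\dd x$,
$\underline f(x)=\inf_{r\in(0,1)}r^{-d}f(B(x,r))$ and $\overline f(x)=\sup_{B(x,2)}f$.
By \cite[Theorem 1]{df}, which relies on Bickel and Breiman \cite{bb}, if $f$ is bounded and continuous
and if, for some $q>0$ and $\theta\in(1/2,1)$,
\begin{equation}\label{cdf}
\intrd\Big(|x|^q+\log^2\underline f(x)+\frac{\log^2(2+|x|)}{f(B(x,1))^\theta}
+\frac{\overline f(x)}{\underline f(x)}(1+|\log\underline f(x)|)\Big)f(x)\dd x<\infty,
\end{equation}
then
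\begin{equation}\label{clt}
\sqrt N(H_N-\E[H_N])\longrightarrow\cN(0,\sigma^2(f))\quad\hbox{in law, where}\quad
\sigma^2(f)=\tau^2(f)+\chi_d .
\end{equation}
Here $\chi_d>0$ is an explicit constant depending only on $d$ and on the norm ($\chi_1\simeq2.14$).
For $\theta\leq1/2$, they obtain $\Var H_N\leq CN^{-2\theta}$. They also expand the bias up to
$O(N^{-\beta/d})$ for $\beta$-H\"older densities. After a Richardson extrapolation, this gives a central
limit theorem around $H(f)$, which needs more than $d/2$ derivatives and a moment of order larger than $d$.

\vip

Penrose and Yukich \cite{py} prove asymptotic normality for a.e. continuous densities that are bounded
above and below on a suitable compact support. The normal approximation of Chatterjee \cite{ch} needs no
smoothness, but it requires high moments and a lower bound on the variance, and it does not identify the
latter. For general densities with finite entropy, Devroye and Gy\"orfi \cite{dg} show that
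$H_N\to H(f)$ in $L^1$ if and only if $\E[\log(2+|X_1|)]<\infty$.

\vip

Berrett, Samworth and Yuan \cite{bsy} construct weighted nearest neighbor estimators which are
{\it efficient}: they differ from $H_N^*$ by $o(N^{-1/2})$ in $L^2$, and thus attain the local asymptotic
minimax bound $\tau^2(f)$. They assume $f$ bounded, with a moment of order larger than $d$ and a H\"older
regularity $\beta>d/2$. Berrett and Samworth \cite{bs} treat more general functionals and larger classes
of bounded densities. They also double the order of the bias bound when $\beta\leq1$. They thereby reach
$\beta>d/4$ when $d\leq3$, and need $\beta>d/2$ when $d\geq4$. To our knowledge, this is the best
result so far.

\vip

Finally, smoothness alone is not enough when $f$ may be small. On Lipschitz balls of order $\beta\leq2$,
the minimax rate is $(N\log N)^{-\beta/(\beta+d)}+N^{-1/2}$, see Han, Jiao, Weissman and Wu \cite{hjww},
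and Jiao, Gao and Han \cite{jgh} for the behavior of $H_N$ in such a setting.

\subsection{Notation}

Integrals against $f(x)\dd x$ are taken over $\{f>0\}$. We put
$\Lambda_f(x)=|\log f(x)|+\log(2+|x|)$. Our basic condition is
\begin{equation}\label{cl}
\intrd\Lambda_f^2(x)f(x)\dd x<\infty ,
\end{equation}
and its uniform version, for a family $\cF$ of densities, is
\begin{equation}\label{cu}
\lim_{M\to\infty}\sup_{f\in\cF}\intrd\Lambda_f^2(x)\indiq_{\{\Lambda_f(x)>M\}}f(x)\dd x=0 .
\end{equation}

A dyadic cube is a set $Q=2^j(i+[0,1)^d)$ with $j\in\mathbb Z$, $i\in\mathbb Z^d$. We denote by $x_Q$
its center, by $\delta_Q$ its side and, for $a>1$, by $aQ$ the open cube with center $x_Q$ and side
$a\delta_Q$. The same notation applies to $U=[-1/2,1/2)^d$. If $p_Q=f(Q)$ is positive, we rescale $f$ by
setting
$$
f_Q(z)=p_Q^{-1}\delta_Q^df(x_Q+\delta_Qz).
$$
We write $W^{s,p}$ for the Sobolev-Slobodeckij spaces on $\rd$, and $\|u\|_\beta$ for the infimum of the
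$W^{\beta,2}$ norms of the functions that coincide with $u$ on $3U$.

\begin{defi}\label{reg}
Let $\beta\in(0,d/2)$ and $A\geq2$. A density $f$ is $(\beta,A)$-regular if there is a family $\cQ$ of
disjoint dyadic cubes of positive mass such that $\sum_{Q\in\cQ}p_Q=1$, such that $1/A\leq f_Q\leq A$ a.e.
on $3U$ for all $Q\in\cQ$, and such that
\begin{equation}\label{cr}
\sum_{Q\in\cQ}p_Q^{1-2\beta/d}\,\Gamma_Q\leq A,\quad\hbox{where}\quad
\Gamma_Q=\|f_Q\|_\beta^2+\log\Big(2+\frac{1+|x_Q|}{\delta_Q}\Big).
\end{equation}
It is $\beta$-regular if it is $(\beta,A)$-regular for some $A$.
\end{defi}

The cubes may shrink near the zeroes and the poles of $f$, and they may grow in its tails.
Since $\beta<d/2$, a $\beta$-regular density need not be continuous.

\subsection{Raw results}

The first theorem covers all densities.

\begin{thm}\label{thv}
Let $f$ be any probability density on $\rd$.

(i) If \eqref{cl} holds, then $N\,\Var H_N\to\sigma^2(f)$ and $\sqrt N(H_N-\E[H_N])\to\cN(0,\sigma^2(f))$
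in law.

(ii) If \eqref{cl} fails, then $N\,\Var H_N\to\infty$, with the convention that $\Var H_N=\infty$ if
$H_N\notin L^2$.
\end{thm}

The variance estimator of \cite{df} is consistent in the same generality.

\begin{prop}\label{mp}
Under \eqref{cl}, the statistic
$$
V_N=\frac1{N+1}\sum_{i=1}^{N+1}\log^2Y^N_i-\Big(\frac1{N+1}\sum_{i=1}^{N+1}\log Y^N_i\Big)^2
+\chi_d-\frac{\pi^2}6
$$
converges in probability to $\sigma^2(f)$.
\end{prop}

The excess variance $\chi_d$ can be removed, still without smoothness. For $2\leq m\leq N$, let
$\bar H_{N,m}$ be the average of $H_m$ over all the subsamples of size $m+1$. Counting the subsamples
in which the nearest neighbor of $X_i$ is its $k$-th neighbor in the whole sample, we get the explicit
formula
$$
\bar H_{N,m}=\frac1{N+1}\sum_{i=1}^{N+1}\sum_{k=1}^{N-m+1}\frac{\binom{N-k}{m-1}}{\binom Nm}
\log\big(m(R^N_{i,k})^d\big)+\gamma+\log v_d .
$$
Of course, $\E[\bar H_{N,m}]=\E[H_m]$.

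\begin{thm}\label{ths}
Let $m_N\to\infty$ with $m_N/N\to0$. Under \eqref{cl}, $N\,\Var(\bar H_{N,m_N}-H_N^*)\to0$.
The convergence is uniform on any family $\cF$ that satisfies \eqref{cu} and is relatively compact in
$L^1(\rd)$.
\end{thm}

Our last theorem concerns the bias.

\begin{thm}\label{thb}
Let $\beta\in(0,d/2)$, and let $f$ be $(\beta,A)$-regular and satisfy \eqref{cl}. There are real numbers
$\lambda_1,\dots,\lambda_{\lfloor\beta\rfloor}$ and a sequence $\e_N\to0$ such that for all $N\geq2$,
$$
\E[H_N]=H(f)+\sum_{j=1}^{\lfloor\beta\rfloor}\frac{\lambda_j}{N^{2j/d}}+\frac{\e_N}{N^{2\beta/d}} .
$$
Moreover, $|\lambda_j|$ and $|\e_N|$ are bounded by a constant depending only on $d$, the norm, $\beta$,
$A$ and an upper bound of $\E[\log(2+|X_1|)]$.
\end{thm}

\subsection{Corollaries}

Let $\ell=\lfloor d/4\rfloor$ and define $\alpha_0,\dots,\alpha_\ell$ by the polynomial identity
\begin{equation}\label{alpha}
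\sum_{k=0}^\ell\alpha_kx^k=\prod_{j=1}^\ell\frac{x-2^{2j/d}}{1-2^{2j/d}} .
\end{equation}
The extrapolated estimator of \cite{df} is $H_N^{(d)}=\sum_{k=0}^\ell\alpha_kH^k_{2^{\ell-k}n}$, where the
$H^k_{2^{\ell-k}n}$ are given by \eqref{mh} on disjoint subsamples of sizes $2^{\ell-k}n+1$, with $n$ as
large as possible. Let $a_d=(2-2^{-\ell})\sum_{k=0}^\ell2^k\alpha_k^2$. If $d\leq3$, then
$H_N^{(d)}=H_N$ and $a_d=1$, whereas $a_4\simeq35$. We also introduce, for $N$ large,
$$
\widehat H_N=\sum_{k=0}^\ell\alpha_k\bar H_{N,2^{\ell-k}m_N},\qquad
m_N=\Big\lfloor\frac N{2^\ell\log N}\Big\rfloor .
$$
Neither estimator depends on $\beta$ or $A$.

\begin{cor}\label{c1}
(i) If $f$ satisfies \eqref{cl} and is $(d/4)$-regular, then
$$
\sqrt{N/V_N}\,\big(H_N^{(d)}-H(f)\big)\longrightarrow\cN(0,a_d)\quad\hbox{in law.}
$$
Moreover, $\E[(H_N^{(d)}-H(f))^2]=O(1/N)$, uniformly on any family of $(d/4,A)$-regular densities
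satisfying \eqref{cu}.

\vip

(ii) Let $\beta\in(d/4,d/2)$. For any family $\cF$ of $(\beta,A)$-regular densities satisfying \eqref{cu},
$$
\lim_{N\to\infty}\sup_{f\in\cF}N\,\E\big[(\widehat H_N-H_N^*)^2\big]=0 .
$$
In particular, $\sqrt N(\widehat H_N-H(f))\to\cN(0,\tau^2(f))$ in law for each $\beta$-regular $f$
satisfying \eqref{cl}, and $\tau^2(f)$ is consistently estimated by $V_N-\chi_d$.
\end{cor}

The classical lower bound of \cite{br,bm} applies to our classes and shows that $d/4$ is optimal.

\begin{rk}\label{low}
If $\beta<d/4$, there are $A$ and a family $\cF$ of $(\beta,A)$-regular densities satisfying \eqref{cu}
such that $\sup_{f\in\cF}N\,\E[(T_N-H(f))^2]\to\infty$ for every sequence of estimators $T_N$.
\end{rk}

Regularity is most easily checked through a pointwise criterion. The $C^s$ norm below controls the
derivatives up to order $k=\lceil s\rceil-1$ and the $(s-k)$-H\"older constant of those of order $k$.

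\begin{prop}\label{crit}
Let $\beta\in(0,d/2)$, $s>\beta$, $L\geq1$, and let $\rho:\{f>0\}\to(0,\infty)$ be measurable. Assume that
for a.e. $x\in\{f>0\}$, the function $z\mapsto f(x+\rho(x)z)/f(x)$ is at least $1/L$ on $[-1,1]^d$ and has
$C^s$ norm at most $L$ there. If
\begin{equation}\label{cp}
\intrd\big(f(x)\rho^d(x)\big)^{-2\beta/d}\log\Big(2+\frac{1+|x|}{\rho(x)}\Big)f(x)\dd x<\infty,
\end{equation}
then $f$ is $\beta$-regular.
\end{prop}

\subsection{Examples}\label{ex}

Here $\|\cdot\|$ is the Euclidean norm. The densities (a)-(d) satisfy \eqref{cl} and are $\beta$-regular
for all $\beta<d/2$, so that both parts of Corollary \ref{c1} apply. The verifications are in
Section \ref{cc}.

\vip

\noindent(a) The non-degenerate Gaussian densities.

\vip

\noindent(b) The densities $c(1+\|x\|^2)^{-(d+a)/2}$, for all $a>0$. This includes the Cauchy law in every
dimension. The central limit theorems around $H(f)$ of \cite{df,bsy,bs} require $a>d$.

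\vip

\noindent(c) The densities $c\|x\|^ae^{-\|x\|}$, for all $d\geq1$ and all $a>-d$. They are unbounded when
$a<0$.

\vip

\noindent(d) If $d=1$, all the Beta and Gamma densities.

\vip

\noindent(e) Let $f_0$ be the standard Gaussian density and $L\geq1$. The densities $(1+w)f_0$, where $w$
vanishes outside $B(0,L)$, $1/L\leq1+w\leq L$ and $\|w\|_{W^{\beta,2}}\leq L$, are $(\beta,A)$-regular for a
common $A$ and satisfy \eqref{cu}. They may be discontinuous.

\subsection{Comparison with previous results}

For bounded $f$, condition \eqref{cdf} with any $\theta>0$ implies \eqref{cl}. Hence Theorem \ref{thv}
contains \cite[Theorem 1]{df}, and shows that the variance is of order $1/N$ also when $\theta\leq1/2$.
We do use \eqref{clt} as an input, for a dense set of very simple densities. Theorem \ref{thb} extends to
all $\beta<d/2$, and to Sobolev regularity, the doubling found in \cite{bs} for $\beta\leq1$. When $d\geq4$,
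Corollary \ref{c1}-(ii) halves the smoothness that \cite{bsy,bs} require for efficiency. This is not paid
for by other assumptions.

\begin{rk}\label{incl}
A density $f$ satisfies \eqref{cl} and is $\beta$-regular for some $\beta>d/4$ in each of the following
cases: it belongs to a class $\mathcal G_{d,(\alpha,s,\lambda,C)}$ of \cite{bs} with $s>d/4$ and
$\lambda>1/2$; it satisfies the assumptions of \cite[Theorem 1]{bsy}; $d\geq2$ and it satisfies those of
\cite[Corollary 7]{df}.
\end{rk}

Several ingredients are borrowed. Combining the Efron-Stein inequality with the bounded degree of nearest
neighbor graphs is standard, see \cite{bd,dg,jgh}. A moment condition on $(f\rho^d)^{-1}$, with $\rho\leq1$,
is used in \cite{bs}. That the correlation of two functions is twice as smooth as they are is used by
Gin\'e and Nickl \cite{gn} to estimate $\int f^2$. In regression, averaging a nearest neighbor rule over
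subsamples is known as bagging, see \cite{bcg}, and it is combined with extrapolation in \cite{dfg}.

\vip

Let us also mention two limitations. Theorem \ref{thv}-(ii) is about the variance, and does not exclude
a limit in law when \eqref{cl} fails. And when $d\geq2$, the uniform density on a ball is covered by
Theorems \ref{thv} and \ref{ths}, but it is not $(d/4)$-regular: we do not correct boundary effects.

\subsection{Plan of the paper}

Section \ref{pp} contains a variance inequality and a tail estimate valid for every density.
Theorem \ref{thv} is proved in Section \ref{vv}, and Proposition \ref{mp} and Theorem \ref{ths} in
Section \ref{ee}. Section \ref{dd} contains the expansion of correlations from which Theorem \ref{thb} is
deduced in Section \ref{bb}. The remaining statements are checked in Section \ref{cc}.

\subsection{Notation for the proofs}

We always take $N\geq2$. Spheres are Lebesgue-null, so the distances between sample points are a.s.
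positive and distinct. We write $Y_i=Y^N_i$ and $Z_i=N(R^N_{i,2})^d$, and $\pi(i)$ is the index of the
nearest neighbor of $X_i$. For $\phi:(0,\infty)\to\rr$ measurable, we set
$$
S(\phi)=\sum_{i=1}^{N+1}\phi(Y_i),\qquad
D_j(\phi)=\phi(Y_j)+\sum_{i\,:\,\pi(i)=j}\big(\phi(Y_i)-\phi(Z_i)\big).
$$
Then $S(\phi)-D_j(\phi)$ is the sum obtained after deleting $X_j$ from the sample (keeping the factor $N$),
so that it does not depend on $X_j$. For $M\geq0$, let
$$
\phi_M(y)=(-M)\lor(\log y\land M),\quad\psi_M=\log-\phi_M,\quad
\omega_f(M)=\E\big[(2d\Lambda_f(X_1)-M)_+^2\big]+e^{-M/2}.
$$
Note that $\psi_0=\log$. As $M\to\infty$, $\omega_f(M)\to0$ under \eqref{cl}, and uniformly on $\cF$ under
\eqref{cu}. The letters $C$ and $c$ denote positive constants that may vary. In Sections \ref{pp} to
\ref{ee}, $C$ depends only on $d$ and the norm unless otherwise stated.

\section{Preliminaries}\label{pp}

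We use the Efron-Stein inequality \cite{es} in the following form: if $S\in L^2$ is a function of
independent random variables and if $S-D_j$ does not depend on the $j$-th one, then
$\Var S\leq\sum_j\E[D_j^2]$. The first lemma is classical, see \cite{bd}. We prove it because our norm is
arbitrary.

\begin{lem}\label{es}
(i) There is $K$, depending only on $d$ and the norm, such that a.s., each $X_j$ is one of the two nearest
neighbors of at most $K$ other points.

(ii) For all $\phi$, we have $|D_j(\phi)|\leq C\|\phi\|_\infty$ a.s. and
$$
(N+1)^{-1}\Var S(\phi)+\E[D_1(\phi)^2]\leq C\,\E[\phi(Y_1)^2+\phi(Z_1)^2].
$$
\end{lem}

\begin{proof}
Cover the unit sphere by $K_0$ sets of diameter less than $1$, and consider the cones they generate. If
$y=|y|u$ and $z=|z|v$ lie in the same cone and $0<|y|\leq|z|$, then
$|z-y|\leq(|z|-|y|)+|y||v-u|<|z|$. Translate the cones by $X_j$. In each of them, only the two points
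closest to $X_j$ can thus have $X_j$ among their two nearest neighbors. This gives (i) with $K=2K_0$.

Consequently, $D_j(\phi)$ has at most $2K+1$ terms, and
$\sum_jD_j(\phi)^2\leq(2K+1)\sum_i(2\phi(Y_i)^2+\phi(Z_i)^2)$ by the Cauchy-Schwarz inequality.
Point (ii) follows from exchangeability and the Efron-Stein inequality.
\end{proof}

The second lemma replaces all the local assumptions in \eqref{cdf}.

\begin{lem}\label{tail}
For every density $f$, all $N\geq2$ and all $M\geq0$,
$$
\E\big[\psi_M(Y_1)^2+\psi_M(Z_1)^2+\psi_M(f(X_1))^2\big]\leq C\omega_f(M).
$$
\end{lem}

\begin{proof}
Fix $t\geq0$ and put $P(t)=\Pr(2d\Lambda_f(X_1)>t)$. By a union bound, and then conditioning on $X_2$,
\begin{align*}
\Pr(Y_1<e^{-t})&\leq\Pr(f(X_1)>e^{t/2})+N\Pr\big(f(X_1)\leq e^{t/2},\ N|X_1-X_2|^d<e^{-t}\big)\\
&\leq P(t)+v_de^{-t/2}.
\end{align*}
Next, let $r=(e^t/N)^{1/d}$ and $a=e^{t/(2d)}$, so that $\Pr(|X_1|>a)\leq P(t)$. If $r\geq2a$, the event
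$\{Z_1>e^t\}$ forces one of $X_1,X_2,X_3$ to lie outside $B(0,a)$. If $r<2a$, split $B(0,a)$ into at most
$C(a/r)^d=CNe^{-t/2}$ sets of diameter at most $r$. Each of them contains at most two points $X_i$ such that
$Z_i>e^t$, whence $(N+1)\Pr(Z_1>e^t,|X_1|\leq a)\leq CNe^{-t/2}$. In both cases,
$$
\Pr(Z_1>e^t)\leq3P(t)+Ce^{-t/2}.
$$
Since $Y_1\leq Z_1$, the variable $W=|\log Y_1|\lor|\log Z_1|\lor|\log f(X_1)|$ satisfies
$\Pr(W>t)\leq5P(t)+Ce^{-t/2}$. We conclude using that $|\psi_M(y)|=(|\log y|-M)_+$ and that
$\E[(W-M)_+^2]=2\int_M^\infty(t-M)\Pr(W>t)\dd t$.
\end{proof}

Together, the two lemmas give
\begin{equation}\label{rest}
(N+1)^{-1}\Var S(\psi_M)+\E[D_1(\psi_M)^2]\leq C\omega_f(M),\qquad N\,\Var H_N\leq C\omega_f(0).
\end{equation}

\section{Variance and central limit theorem}\label{vv}

We first show that the fluctuations depend continuously on the density. Given two densities $f$ and $g$,
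we consider i.i.d. pairs $(X_i,X_i')$ with marginals $f$ and $g$ that are maximally coupled: the law of $X_1$
restricted to $\{X_1=X_1'\}$ has density $f\land g$, and $\Pr(X_1\neq X_1')=\|f-g\|_1/2$. A prime refers
to the second sample and to the density $g$. We set
$$
\eta(f,g)=\inf_{M\geq1}\big[\omega_f(M)+\omega_g(M)+M^2\|f-g\|_1\big].
$$

\begin{lem}\label{coup}
If $f$ and $g$ satisfy \eqref{cl}, then for all $N\geq2$,
$$
N\,\Var(H_N-H_N')+N\,\Var(H_N^*-H_N^{*\prime})\leq C\eta(f,g).
$$
\end{lem}

\begin{proof}
Fix $M\geq1$. Let $I=\{i:X_i\neq X_i'\}$. Let $J$ consist of $I$ and of the indices $i$ for which, in at
least one of the two samples, one of the two nearest neighbors has its index in $I$. By
Lemma \ref{es}-(i), $\#J\leq(2K+1)\#I$.

If $i\notin J$, then in both samples, the two nearest neighbors of $X_i=X_i'$ are its two nearest neighbors
among the points with index outside $I$. Thus $(\pi(i),Y_i,Z_i)=(\pi'(i),Y_i',Z_i')$. It follows that
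$D_j(\phi_M)=D_j'(\phi_M)$ unless $j\in J\cup\pi(J)\cup\pi'(J)$. The Efron-Stein inequality, applied to the
pairs $(X_i,X_i')$, gives
$$
\Var\big(S(\phi_M)-S'(\phi_M)\big)\leq\sum_j\E\big[(D_j(\phi_M)-D_j'(\phi_M))^2\big]
\leq CM^2\E[\#I]\leq CNM^2\|f-g\|_1 .
$$
We bound the variances of $S(\psi_M)$ and $S'(\psi_M)$ by \eqref{rest}, and obtain the estimate for
$H_N-H_N'$.

\vip

Next, since $(a\land b)|\log a-\log b|\leq|a-b|$ for $a,b>0$,
$$
\E\big[(\phi_M(f(X_1))-\phi_M(g(X_1')))^2\big]\leq4M^2\Pr(X_1\neq X_1')+2M\|f-g\|_1\leq4M^2\|f-g\|_1 .
$$
The terms $\psi_M(f(X_1))$ and $\psi_M(g(X_1'))$ are controlled by Lemma \ref{tail}, and
$H_N^*-H_N^{*\prime}$ is a mean of i.i.d. variables.
\end{proof}

We call a density {\it simple} if it is continuous, positive, and proportional to $e^{-|x|}$ outside a
compact set. If $g$ is simple, then $\underline g(x)$, $\overline g(x)$ and $g(B(x,1))$ are bounded above and
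below by multiples of $e^{-|x|}$. Hence $g$ satisfies \eqref{cdf} with $\theta=3/4$, and therefore
\eqref{clt}.

\begin{lem}\label{dens}
If $f$ satisfies \eqref{cl} and $\e>0$, there is a simple density $g$ such that $\eta(f,g)\leq\e$ and
$|\sigma(f)-\sigma(g)|\leq\e$.
\end{lem}

\begin{proof}
Fix $M\geq1$ such that $\omega_f(M)\leq\e/4$. It suffices to find a simple $g$ for which $\|f-g\|_1$ is
arbitrarily small and $\omega_g(M)$, $\int g\log g$ and $\int g\log^2g$ are arbitrarily close to their values
at $f$. We make three successive approximations. In each of them, the densities converge a.e. and these four
integrals converge by dominated convergence.

First, replace $f$ by $f_1=c_jf\indiq_{\{|x|\leq j,\,f\leq j\}}$, with $j$ large and $c_j$ the normalizing
constant. The integrands are dominated by a multiple of $f\Lambda_f^2$. Second, replace $f_1$ by its
convolution $f_2$ with a smooth compactly supported approximate identity. Here the densities are uniformly
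bounded and have a common compact support. Third, take $g=(1-t)f_2+tce^{-|x|}$ with $t$ small, where
$ce^{-|x|}$ is a probability density. Here $g\Lambda_g^2$ is dominated by a multiple of $e^{-|x|/2}$.
\end{proof}

We next compute the influence of one observation. If $\E[\log(2+|X_1|)]<\infty$, then
$h_N(x)=\E[D_1(\log)\,|\,X_1=x]$ is well defined in $[-\infty,\infty)$, because
$D_1(\log)\leq\log Y_1\leq\log(N|X_1-X_2|^d)$.

\begin{lem}\label{proj}
If $\E[\log(2+|X_1|)]<\infty$, then $h_N(X_1)\to-\log(v_df(X_1))-\gamma-1$ a.s. Under \eqref{cl}, the
convergence also holds in $L^2$.
\end{lem}

\begin{proof}
{\it Step 1.} Put $r_t=(t/N)^{1/d}$. We have $\log Y_1=\intoi(\indiq_{\{Y_1>t\}}-\indiq_{\{t<1\}})\frac{\dd t}t$
and
$$
(\log Z_2-\log Y_2)\indiq_{\{\pi(2)=1\}}
=\intoi\indiq_{\{|X_2-X_1|\leq r_t<\min_{i\geq3}|X_2-X_i|\}}\frac{\dd t}t .
$$
Hence $h_N(x)=\intoi(a_N(t)-b_N(t))\frac{\dd t}t$, where
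$$
a_N(t)=\big(1-f(B(x,r_t))\big)^N-\indiq_{\{t<1\}},\quad
b_N(t)=N\int_{B(x,r_t)}\big(1-f(B(y,r_t))\big)^{N-1}f(y)\dd y .
$$

{\it Step 2.} Let $x$ be a Lebesgue point of $f$ such that $\mu=v_df(x)>0$. As $r\to0$,
$r^{-d}f(B(y,r))\to\mu$ uniformly in $y\in B(x,r)$. Choose $r_*>0$ such that this ratio lies in
$[\mu/2,2\mu]$ for $r\leq r_*$. For each $t$, we have $a_N(t)\to e^{-\mu t}-\indiq_{\{t<1\}}$ and
$b_N(t)\to\mu te^{-\mu t}$. For $t\leq Nr_*^d$,
$$
|a_N(t)|\leq2\mu t\indiq_{\{t<1\}}+e^{-\mu t/2}\indiq_{\{t\geq1\}}\quad\hbox{and}\quad
0\leq b_N(t)\leq2\mu te^{-\mu t/4}.
$$
By dominated convergence, $\int_0^{Nr_*^d}(a_N(t)-b_N(t))\frac{\dd t}t\to-\gamma-\log\mu-1$.

\vip

{\it Step 3.} If $r>r_*$ and $y\in B(x,r)$, then $B(y,r)$ contains $B(y',r_*)$, where
$y'=x+(r_*/r)(y-x)\in B(x,r_*)$. Thus $f(B(y,r))\geq\kappa:=\mu r_*^d/2$. As soon as $Nr_*^d\geq1$, the
integral $\int_{Nr_*^d}^\infty(|a_N(t)|+b_N(t))\frac{\dd t}t$ is therefore at most
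$$
dN(1-\kappa)^{N-2}\int_{r_*}^\infty\big[\Pr(|X_2-x|>r)+\Pr(|X_2-X_3|>r)\big]\frac{\dd r}r .
$$
The last integral is finite by assumption, and the a.s. convergence follows.

\vip

{\it Step 4.} Assume \eqref{cl}. For each $M$, Lemma \ref{es} and \eqref{rest} show that $h_N(X_1)$ is the sum
of a variable bounded by $CM$ and of a variable with second moment at most $C\omega_f(M)$. Hence the family
$h_N(X_1)^2$ is uniformly integrable, and the convergence holds in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thv}]
{\it Step 1.} Assume \eqref{cl} and put $T_N=\sqrt N(H_N-\E[H_N])$. Let $\e>0$ and let $g$ be given by
Lemma \ref{dens}. Then $\E[(T_N-T_N')^2]\leq C\e$ by Lemma \ref{coup}, and $T_N'\to\cN(0,\sigma^2(g))$ in
law. If $F$ is bounded and $1$-Lipschitz and $G\sim\cN(0,1)$, we get
$$
\limsup_{N\to\infty}\big|\E[F(T_N)]-\E[F(\sigma(f)G)]\big|\leq C\sqrt\e+\e .
$$
Since $\e$ is arbitrary, $T_N\to\cN(0,\sigma^2(f))$ in law.

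\vip

{\it Step 2.} The $j$-th increment of the martingale $\E[S(\phi_M)\,|\,X_1,\dots,X_j]$ equals
$$
\E[D_j(\phi_M)\,|\,X_1,\dots,X_j]-\E[D_j(\phi_M)\,|\,X_1,\dots,X_{j-1}]
$$
and is bounded by $CM$. By the Azuma-Hoeffding inequality and \eqref{rest}, $T_N$ is thus the sum of a variable
with fourth moment at most $CM^4$ and of a variable with second moment at most $C\omega_f(M)$. Hence the
family $T_N^2$ is uniformly integrable, and $\E[T_N^2]\to\sigma^2(f)$. This proves (i).

\vip

{\it Step 3.} To prove (ii), we assume that $N\,\Var H_N$ is bounded along an infinite set of integers
$N\geq2$, and we check \eqref{cl}. Fix $N$ in this set. By the Fubini theorem, we can freeze
$X_2,\dots,X_{N+1}$ at distinct values so that $S(\log)$ is a square integrable function of $X_1$. This
function equals $d\log|X_1|+O(1)$ as $|X_1|\to\infty$. Hence $\E[\log^2(2+|X_1|)]<\infty$.

The positive parts of the $\log Y_i$ and $\log Z_i$ thus belong to $L^2$. So do their negative parts, because
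$S(\log)\in L^2$ and $Y_i\leq Z_i$. Hence $D_1(\log)\in L^2$, and $\E[S(\log)\,|\,X_1]-h_N(X_1)$ is constant.
Projecting $S(\log)$ on the sums of functions of one variable, we find
$\Var S(\log)\geq(N+1)\Var h_N(X_1)$, that is,
$$
\E\big[(h_N(X_1)-h_N(X_2))^2\big]\leq2(N+1)\Var H_N .
$$
Lemma \ref{proj} and Fatou's lemma give $\E[(\log f(X_1)-\log f(X_2))^2]<\infty$. Freezing $X_2$, we conclude
that $\E[\log^2f(X_1)]<\infty$.
\end{proof}

\section{Estimation and reduction of the variance}\label{ee}

\begin{proof}[Proof of Proposition \ref{mp}]
Let $Y=\xi/(v_df(X_1))$, where $\xi$ is a standard exponential variable independent of $X_1$. By Step 2 of the
proof of Lemma \ref{proj}, $Y_1\to Y$ in law. Let $j\in\{1,2\}$. For $M$ fixed, $S(\phi_M^j)/(N+1)$ has
variance $O(1/N)$ by Lemma \ref{es}, and thus tends to $\E[\phi_M^j(Y)]$ in $L^2$. By Lemma \ref{tail} and
the Cauchy-Schwarz inequality,
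$$
\sup_N\E\big[|\log^jY_1-\phi_M^j(Y_1)|\big]\leq C\sqrt{\omega_f(0)\omega_f(M)} .
$$
Letting $M\to\infty$, we see that $S(\log^j)/(N+1)\to\E[\log^jY]$ in $L^1$. It remains to note that
$\Var(\log Y)=\Var(\log\xi)+\tau^2(f)=\pi^2/6+\tau^2(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ths}]
{\it Step 1.} Let $G$ be a symmetric square integrable function of $q$ i.i.d. variables, and let $\bar G$ be
its average over the subsamples of size $q$ of a sample of size $n$. By the Hoeffding decomposition
\cite{ho,es}, there are $s_1,\dots,s_q\geq0$, with $s_1=\Var\E[G\,|\,X_1]$, such that
$\Var G=\sum_j\binom qjs_j$ and $\Var\bar G=\sum_j\binom qj^2\binom nj^{-1}s_j$. Since
$\binom qj\binom nj^{-1}\leq(q/n)^j$,
\begin{equation}\label{hoef}
n\,\Var\bar G\leq q\,\Var G\quad\hbox{and}\quad n\,\Var\bar G\leq q^2s_1+\frac{q^2}n\Var G .
\end{equation}

{\it Step 2.} Take $n=N+1$, $m=m_N$, $q=m+1$ and $G=H_m-H_m^*$, so that $\bar G=\bar H_{N,m}-H_N^*$. Up to an
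additive constant, $q\,\E[G\,|\,X_1]$ equals $h_m(X_1)+\log f(X_1)$. Hence $q^2s_1\to0$ by Lemma \ref{proj}.
Moreover, $q\,\Var G\leq C\omega_f(0)$ by \eqref{rest}, and $q/n\to0$. By \eqref{hoef},
$u_N(f):=N\,\Var(\bar H_{N,m}-H_N^*)$ tends to $0$.

\vip

{\it Step 3.} For two coupled samples, apply the first inequality of \eqref{hoef} to $G-G'$, seen as a function
of the pairs $(X_i,X_i')$. With Lemma \ref{coup}, this gives $u_N(f)\leq2u_N(g)+C\eta(f,g)$. If $\cF$ is as in
the statement and $\e>0$, choose $M\geq1$ with $\sup_{f\in\cF}\omega_f(M)\leq\e$, and then a finite
$(\e/M^2)$-net of $\cF$ for the $L^1$ distance. Applying Step 2 to the elements of the net, we get
$\limsup_N\sup_{f\in\cF}u_N(f)\leq C\e$.
\end{proof}

\section{A Taylor approximation of double order}\label{dd}

In this section, $\beta=k+\alpha$ with $k=\lfloor\beta\rfloor$ and $\alpha\in[0,1)$, and the constants may
also depend on $\beta$ and $A$. We write $\Delta_hu=u(\cdot+h)-u$. We use two facts about Sobolev spaces.
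The first is the Gagliardo-Nirenberg inequality, see Brezis and Mironescu \cite[Theorem 1]{brm}:
\begin{equation}\label{gn}
\|u\|_{W^{s,2\beta/s}}\leq C\|u\|_{W^{\beta,2}}^{s/\beta}\|u\|_\infty^{1-s/\beta}
\quad\hbox{for each $s\in(0,\beta]$.}
\end{equation}
The second is that for $\alpha\in(0,1)$, $q\in[1,\infty)$ and $w\in W^{\alpha,q}$, one has
$\|\Delta_hw\|_q\leq C|h|^\alpha\|w\|_{W^{\alpha,q}}$. Since test functions are dense in $W^{\alpha,q}$, also
$\|\Delta_hw\|_q=o(|h|^\alpha)$ as $h\to0$.

\vip

In the next lemma, it is important that the bound grows only polynomially with the number of factors.

\begin{lem}\label{multi}
Let $p\geq2$ and $L\geq1$. Let $u_1,\dots,u_p$ vanish outside $3U$ and satisfy $\|u_i\|_\infty\leq1$ and
$\|u_i\|_{W^{\beta,2}}\leq L$. For $z=(z_1,\dots,z_p)\in B(0,1)^p$ and $r\in\rr$, put
$$
T(r)=\intrd\prod_{i=1}^pu_i(x+rz_i)\dd x .
$$
There are polynomials $c_1,\dots,c_k$ in $z$ such that for all $r>0$,
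$$
\frac{T(r)+T(-r)}2=T(0)+\sum_{j=1}^kc_j(z)r^{2j}+r^{2\beta}e(z,r),
$$
where $|c_j(z)|$ and $|e(z,r)|$ are at most $Cp^{3k+2}L^2$ and $\lim_{r\to0}e(z,r)=0$ for each $z$.
\end{lem}

\begin{proof}
{\it Step 1.} By \eqref{gn}, for each multi-index $\ba$ with $1\leq|\ba|\leq k$,
\begin{equation}\label{g1}
\|\partial^\ba u_i\|_{2\beta/|\ba|}\leq CL^{|\ba|/\beta}.
\end{equation}
If $\alpha>0$, we also have, for $0\leq|\ba|\leq k$,
\begin{equation}\label{g2}
\|\Delta_h\partial^\ba u_i\|_{2\beta/(|\ba|+\alpha)}\leq CL^{(|\ba|+\alpha)/\beta}|h|^\alpha,
\end{equation}
and the left-hand side is $o(|h|^\alpha)$ as $h\to0$.

For $m\leq2k$, we call {\it balanced term of order $m$} a function
$$
J(r)=\intrd\prod_{i=1}^p\partial^{\ba_i}u_i(x+rz_i)\dd x\quad\hbox{with}\quad
\sum_i|\ba_i|=m\quad\hbox{and}\quad\max_i|\ba_i|\leq k .
$$
At most $2k$ factors are differentiated, and the other ones are bounded by $1$. Since
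$\sum_i|\ba_i|/(2\beta)\leq1$ and since the integrand vanishes outside a set of volume $3^d$, the H\"older
inequality and \eqref{g1} give $|J(r)|\leq CL^2$, with $C$ independent of $p$. Moreover, $J$ is continuous.
Indeed, the differentiated factors depend continuously on $r$ in $L^{2\beta/|\ba_i|}$, while the other ones
are bounded and depend continuously on $r$ in measure. For the same reason, if we mollify the $u_i$, the
corresponding balanced terms converge to $J$, pointwise and boundedly.

\vip

{\it Step 2.} We claim that $T\in C^{2k}(\rr)$ and that for $m\leq2k$, $T^{(m)}$ is a sum of at most $Cp^{3k}$
balanced terms of order $m$, each multiplied by a sign and by a monomial of degree $m$ in $z$.

Suppose first that the $u_i$ are smooth. Differentiating $m$ times produces at most $(dp)^m$ terms of the
required form, except that one factor may carry $k+j$ derivatives, with $1\leq j\leq k$. The other factors then
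carry at most $k-j$ derivatives in total. We integrate by parts $j$ times to move $j$ derivatives onto them,
and obtain at most $p^k$ balanced terms. The resulting formulas do not depend on the $u_i$. In the general
case, we mollify and use Step 1 to pass to the limit in the identities
$T^{(m)}(r)=T^{(m)}(0)+\int_0^rT^{(m+1)}(s)\dd s$, for $m<2k$.

\vip

{\it Step 3.} Assume that $\alpha>0$ and let $J$ be a balanced term of order $2k$. We show that
\begin{equation}\label{sd}
|J(s)+J(-s)-2J(0)|\leq Cp^2L^2|s|^{2\alpha},
\end{equation}
and that the left-hand side is $o(|s|^{2\alpha})$ as $s\to0$.

Put $w_i=\partial^{\ba_i}u_i$ and $W_i=\prod_{l\neq i}w_l$. We call {\it remainder} any integral, up to sign, of
a product of translates of $w_1,\dots,w_p$ in which two distinct factors $w_i,w_l$ have been replaced by
$\Delta_hw_i,\Delta_{h'}w_l$, with $|h|,|h'|\leq|s|$. We have
$$
\sum_{i=1}^p\frac{|\ba_i|}{2\beta}+\frac{2\alpha}{2\beta}=1 .
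$$
By the H\"older inequality, \eqref{g1} and \eqref{g2}, a remainder is thus bounded by $CL^2|s|^{2\alpha}$ and is
$o(|s|^{2\alpha})$. Here again $C$ does not depend on $p$, since all factors but at most $2k+2$ are
bounded by $1$.

We start from the telescopic identity
$$
\prod_iw_i(\cdot+sz_i)-\prod_iw_i=\sum_i\Delta_{sz_i}w_i\prod_{l<i}w_l(\cdot+sz_l)\prod_{l>i}w_l,
$$
and apply it once more to each product over $l<i$. This shows that $J(s)-J(0)-\sum_i\int W_i\,\Delta_{sz_i}w_i$
is a sum of at most $p^2$ remainders, and the same holds for $-s$. Finally, a change of variables gives
$$
\intrd W_i\,(\Delta_hw_i+\Delta_{-h}w_i)=-\intrd\Delta_hW_i\,\Delta_hw_i .
$$
With $h=sz_i$, the telescopic identity for $\Delta_hW_i$ writes this as a sum of $p-1$ remainders. The claim
follows.

\vip

{\it Step 4.} Set $c_j(z)=T^{(2j)}(0)/(2j)!$, which is a polynomial in $z$ bounded by $Cp^{3k}L^2$. The Taylor
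formula for the even part of $T$ shows that
$$
r^{2\beta}|e(z,r)|\leq r^{2k}\sup_{|s|\leq r}\big|T^{(2k)}(s)+T^{(2k)}(-s)-2T^{(2k)}(0)\big| .
$$
We conclude by Steps 1 and 2 if $\alpha=0$, and by Steps 2 and 3 if $\alpha>0$.
\end{proof}

We now sum these expansions. Fix $b>0$ such that $B(0,b)\subset[-1/4,1/4]^d$, and denote by $\bar u(x,r)$ the
mean of a function $u$ on $B(x,r)$.

\begin{lem}\label{expo}
Let $L\geq1$. Let $u$ satisfy $1/A\leq u\leq A$ a.e. on $3U$ and $\|u\|_\beta\leq L$. Let $w$ vanish outside
$2U$ and satisfy $0\leq w\leq A$ and $\|w\|_{W^{\beta,2}}\leq L$. Then for all $t>0$ and $r\in(0,b]$,
$$
\intrd w(x)\big(e^{-t\bar u(x,r)}-e^{-tu(x)}\big)\dd x=\sum_{j=1}^kg_j(t)r^{2j}+r^{2\beta}E(t,r),
$$
where $|g_j(t)|$ and $|E(t,r)|$ are at most $CL^2te^{-t/(2A)}$ and $\lim_{r\to0}E(t,r)=0$ for each $t$.
\end{lem}

\begin{proof}
Fix a smooth $\varphi:\rd\to[0,1]$, supported in $3U$ and equal to $1$ on $[-5/4,5/4]^d$. Put $A'=A-1/A$ and
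$v=\varphi(A-u)/A'$. Then $0\leq v\leq1$ and $\|v\|_{W^{\beta,2}}\leq CL$. For $x\in2U$ and $r\leq b$, we have
$\bar u(x,r)=A-A'\bar v(x,r)$. The integral of the statement therefore equals
$$
Ae^{-At}\sum_{p\geq1}\frac{(A't)^p}{p!}I_p(r),\quad\hbox{where}\quad
I_p(r)=\intrd\frac{w(x)}A\big(\bar v(x,r)^p-v(x)^p\big)\dd x .
$$
Let $T$ be associated, as in Lemma \ref{multi}, with the $p+1$ functions $w/A,v,\dots,v$ and the points
$0,z_1,\dots,z_p$. Then $I_p(r)$ is the mean of $T(r)-T(0)$ over $(z_1,\dots,z_p)\in B(0,1)^p$. The ball being
symmetric, we may replace $T$ by its even part in this mean. Thus
$I_p(r)=\sum_{j=1}^kc_{p,j}r^{2j}+r^{2\beta}e_p(r)$, where $|c_{p,j}|$ and $|e_p(r)|$ are at most
$Cp^{3k+2}L^2$, and where $e_p(r)\to0$ as $r\to0$ by dominated convergence. We sum over $p$, using dominated
convergence again and the bound
\[
e^{-At}\sum_{p\geq1}\frac{(A't)^p}{p!}p^{3k+2}\leq Ct(1+t)^{3k+1}e^{-t/A}\leq Cte^{-t/(2A)}.\qedhere
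\]
\end{proof}

\section{Bias}\label{bb}

In this section, $f$ is as in Theorem \ref{thb}, $\cQ$ is given by Definition \ref{reg}, and
$\theta=2\beta/d\in(0,1)$. The constants depend only on the quantities listed in Theorem \ref{thb}.
Since Lemma \ref{expo} rests on integrations by parts, we need to localize with smooth functions.

\begin{lem}\label{pu}
There are smooth functions $\zeta_Q:\rd\to[0,1]$, $Q\in\cQ$, vanishing outside $2Q$, such that
$\sum_Q\zeta_Q=1$ on the union of the cubes of $\cQ$ and $\|D^j\zeta_Q\|_\infty\leq C_j\delta_Q^{-j}$ for all
$j\geq1$, with $C_j$ depending only on $j$ and $d$.
\end{lem}

\begin{proof}
Fix a smooth $\varphi:\rd\to[0,1]$, supported in $2U$ and equal to $1$ on $U$, and let
$\varphi_Q(x)=\varphi((x-x_Q)/\delta_Q)$. Endow $\cQ$ with a total order $\prec$ in which larger cubes come
first, and let $\cP(Q)=\{Q'\prec Q:2Q'\cap2Q\neq\emptyset\}$.

For each $i\geq0$, $\cP(Q)$ contains at most $4^d$ cubes of side $2^i\delta_Q$, so that
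$\sum_{Q'\in\cP(Q)}\delta_Q/\delta_{Q'}\leq2\cdot4^d$. If $Q'\in\cP(Q)$, comparing the bounds on $f$ on
$2Q\cap2Q'$ gives $p_Q\delta_Q^{-d}\leq A^2p_{Q'}\delta_{Q'}^{-d}\leq A^2\delta_{Q'}^{-d}$. Hence $\cP(Q)$ is
finite, and we may set
$$
\zeta_Q=\varphi_Q\prod_{Q'\in\cP(Q)}(1-\varphi_{Q'}).
$$
For $j\geq1$ and $Q'\in\cP(Q)$, we have $\delta_Q^j\|D^j\varphi_{Q'}\|_\infty\leq C_j\delta_Q/\delta_{Q'}$. All
the factors take values in $[0,1]$, so the Leibniz formula gives
$\delta_Q^j\|D^j\zeta_Q\|_\infty\leq C_j(1+\sum_{Q'\in\cP(Q)}\delta_Q/\delta_{Q'})^j$, which is bounded as
required.

Finally, let $x\in Q_*\in\cQ$, so that $\varphi_{Q_*}(x)=1$. If $Q_*\prec Q$, then $\zeta_Q(x)=0$, because
either $x\notin2Q$ or $Q_*\in\cP(Q)$. The other cubes $Q$ with $x\in2Q$ belong to $\cP(Q_*)\cup\{Q_*\}$, and
we list them as $Q_1\prec\dots\prec Q_n=Q_*$. Then
$\zeta_{Q_i}(x)=\varphi_{Q_i}(x)\prod_{j<i}(1-\varphi_{Q_j}(x))$, whence
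$\sum_Q\zeta_Q(x)=1-\prod_{i=1}^n(1-\varphi_{Q_i}(x))=1$.
\end{proof}

\begin{lem}\label{expr}
We have $\E[H_N]-H(f)=\sum_{Q\in\cQ}p_QB_{Q,N}$, where
$$
B_{Q,N}=\intrd w(z)\intoi\Big[\Big(1-\frac{t\bar u(z,r_t)}N\Big)^N-e^{-tu(z)}\Big]\frac{\dd t}t\,\dd z ,
$$
with $u=f_Q$, $w(z)=\zeta_Q(x_Q+\delta_Qz)u(z)$, $\nu=v_dNp_Q$ and $r_t=(t/\nu)^{1/d}$.
\end{lem}

\begin{proof}
The variable $\Xi=\log(v_df(X_1)Y_1)+\gamma$ is integrable by Lemma \ref{tail}, and
$\E[H_N]-H(f)=\E[\Xi]=\sum_Q\E[\zeta_Q(X_1)\Xi]$. If $\xi$ is a standard exponential variable, then
$\E[\log\xi]=-\gamma$, so that
$$
\E[\Xi\,|\,X_1=x]=\intoi\big[\Pr(v_df(x)Y_1>s\,|\,X_1=x)-e^{-s}\big]\frac{\dd s}s .
$$
We substitute $x=x_Q+\delta_Qz$ and $s=tu(z)$. Then $f(x)\dd x=p_Qu(z)\dd z$, and the event above is
$\{R^N_{1,1}>\delta_Qr_t\}$. Its conditional probability is $(1-f(B(x,\delta_Qr_t)))^N$, and
\begin{equation}\label{mass}
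f(B(x,\delta_Qr_t))=p_Qv_dr_t^d\,\bar u(z,r_t)=t\bar u(z,r_t)/N .
\end{equation}
The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thb}]
We keep the notation of Lemma \ref{expr}. We say that a family $e_{Q,N}$ is {\it negligible} if
$|e_{Q,N}|\leq C\Gamma_Q\nu^{-\theta}$ for all $Q$ and $N$, and if $\lim_{N\to\infty}N^\theta e_{Q,N}=0$ for each
$Q$. In that case, by \eqref{cr} and dominated convergence, $N^\theta\sum_Qp_Qe_{Q,N}$ is bounded by $C$ and
tends to $0$. Note that $\Gamma_Q\geq\log2$ and $\int w\leq C$. We cut the integral defining $B_{Q,N}$ at
$t_*=\nu b^d$, which corresponds to $r_t=b$.

\vip

{\it Step 1.} We show that the part $t>t_*$ is negligible. For the exponential term, this follows from
$$
\int_{t_*}^\infty e^{-tu(z)}\frac{\dd t}t\leq t_*^{-\theta}\int_{t_*}^\infty t^{\theta-1}e^{-t/A}\dd t
\quad\hbox{for a.e. $z\in2U$.}
$$
For the other one, let $z\in2U$ and $x=x_Q+\delta_Qz$. If $t>t_*$, then
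$f(B(x,\delta_Qr_t))\geq f(B(x,\delta_Qb))\geq t_*/(AN)$ by \eqref{mass}. We use this bound for $N-1\geq N/2$ of
the $N$ factors:
\begin{align*}
\int_{t_*}^\infty\big(1-f(B(x,\delta_Qr_t))\big)^N\frac{\dd t}t
&\leq e^{-t_*/(2A)}\int_{t_*}^\infty\Pr(|X_1-x|>\delta_Qr_t)\frac{\dd t}t\\
&=d\,e^{-t_*/(2A)}\,\E\Big[\log_+\frac{|X_1-x|}{b\,\delta_Q}\Big].
\end{align*}
Since $|X_1-x|/\delta_Q\leq C(2+|X_1|)(2+(1+|x_Q|)/\delta_Q)$, this is at most $C\Gamma_Qe^{-c\nu}$, which is
negligible.

\vip

{\it Step 2.} If $t\leq t_*$ and $z\in2U$, then $y=t\bar u(z,r_t)$ lies in $[t/A,At]$, and $y\leq N$ by
\eqref{mass}. We have $0\leq e^{-y}-(1-y/N)^N\leq y^2e^{-y}/N$ for $y\in[0,N]$. Replacing $(1-y/N)^N$ by
$e^{-y}$ thus changes the integral by at most $C/N$. This is negligible, because $\theta<1$ and
$\nu\leq v_dN$.

\vip

{\it Step 3.} By Lemma \ref{pu}, $\|w\|_{W^{\beta,2}}\leq C\|f_Q\|_\beta$. We can thus apply Lemma \ref{expo}
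with $L^2=C\Gamma_Q$, and we denote by $g_{Q,j}$ and $E_Q$ the resulting functions. By Steps 1 and 2, $B_{Q,N}$
equals, up to a negligible term,
$$
\sum_{j=1}^{\lfloor\beta\rfloor}\nu^{-2j/d}\int_0^{t_*}g_{Q,j}(t)t^{2j/d-1}\dd t
+\nu^{-\theta}\int_0^{t_*}E_Q\big(t,(t/\nu)^{1/d}\big)t^{\theta-1}\dd t .
$$
The last term is negligible, by the bound on $E_Q$ and dominated convergence. Extending the $j$-th integral to
$(0,\infty)$ produces an error of at most $C\Gamma_Q\nu^{-2j/d}e^{-c\nu}$, which is negligible because
$2j/d\leq\theta$.

\vip

{\it Step 4.} Summing over $Q$, we obtain the theorem with
$$
\lambda_j=v_d^{-2j/d}\sum_{Q\in\cQ}p_Q^{1-2j/d}\intoi g_{Q,j}(t)t^{2j/d-1}\dd t .
$$
This series converges absolutely and $|\lambda_j|\leq C\sum_Qp_Q^{1-\theta}\Gamma_Q\leq C$, since $p_Q\leq1$ and
$2j/d\leq\theta$.
\end{proof}

\section{Corollaries and examples}\label{cc}

\subsection{Corollaries}

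The uniform statement requires a compactness property.

\begin{lem}\label{comp}
A family $\cF$ of $(\beta,A)$-regular densities satisfying \eqref{cu} is relatively compact in $L^1(\rd)$.
\end{lem}

\begin{proof}
Fix $\e\in(0,1)$ and let $K_1=\sup_{f\in\cF}\int f\Lambda_f^2<\infty$. Let $f\in\cF$, with cubes $\cQ$. By
\eqref{cr}, the cubes with $p_Q<\e$ have total mass at most $A\e^{2\beta/d}/\log2$. If $p_Q\geq\e$, then
$\Lambda_f^2\leq K_1/\e$ on a subset of $Q$ of positive measure. This bounds the distance from $Q$ to the
origin. It also bounds $|\log(p_Q\delta_Q^{-d})|$, and hence $|\log\delta_Q|$. Such cubes therefore belong to a
finite set of dyadic cubes that does not depend on $f$. For each of them, $\|f_Q\|_\beta^2\leq A/\e$. By the
Rellich theorem, the functions $\sum_{Q\in\cQ,\,p_Q\geq\e}f\indiq_Q$ form a relatively compact subset of $L^1$ as
$f$ varies in $\cF$. Since $\e$ is arbitrary, $\cF$ is totally bounded.
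\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By \eqref{alpha}, $\sum_k\alpha_k=1$ and $\sum_k\alpha_k2^{2kj/d}=0$ for $j=1,\dots,\ell$. If $f$ is
$\beta$-regular with $\beta\geq d/4$, the terms $j\leq\ell$ of Theorem \ref{thb} thus cancel in
$$
b_m=\sum_{k=0}^\ell\alpha_k\E[H_{2^{\ell-k}m}]-H(f).
$$

(i) If $\beta=d/4$, then $b_m=o(m^{-1/2})$, and $|b_m|\leq Cm^{-1/2}$ uniformly on the families under
consideration. The bias of $H_N^{(d)}$ is $b_n$, where $n\sim N/(2^{\ell+1}-1)$. By Theorem \ref{thv} and the
independence of the subsamples, $\sqrt N(H_N^{(d)}-\E[H_N^{(d)}])$ converges to a centered Gaussian law with
variance $\sum_k\alpha_k^2(2^{\ell+1}-1)2^{k-\ell}\sigma^2(f)=a_d\sigma^2(f)$. We conclude with
Proposition \ref{mp}, since $\sigma^2(f)\geq\chi_d>0$. The uniform bound follows from \eqref{rest}.

\vip

(ii) If $\beta>d/4$, then $|b_m|\leq Cm^{-\kappa}$ uniformly on $\cF$, with
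$\kappa=2\min\{\beta,\ell+1\}/d>1/2$. The bias $b_{m_N}$ of $\widehat H_N$ is thus uniformly $o(N^{-1/2})$.
Moreover, $\widehat H_N-H_N^*=\sum_k\alpha_k(\bar H_{N,2^{\ell-k}m_N}-H_N^*)$ has variance $o(1/N)$, uniformly on
$\cF$, by Theorem \ref{ths} and Lemma \ref{comp}. This proves the first claim. The others follow from the usual
central limit theorem for $H_N^*$ and from Proposition \ref{mp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $\Omega$ be the set of those $x\in\{f>0\}$ where the assumption holds. For $x\in\Omega$, let $Q(x)$ be the
dyadic cube containing $x$ whose side lies in $(\rho(x)/4,\rho(x)/2]$. With $Q=Q(x)$, we have
$3Q\subset x+\rho(x)[-1,1]^d$, so that $p_Q\delta_Q^{-d}\in[f(x)/L,Lf(x)]$. Hence $L^{-2}\leq f_Q\leq L^2$ on
$3U$, and the $C^s$ norm of $f_Q$ on $3U$ is at most $L^2$. Since $s>\beta$, we get $\|f_Q\|_\beta\leq C$.

If $Q(x)\subset Q(y)$, then $1\geq p_{Q(y)}\geq L^{-2}f(x)\delta_{Q(y)}^d$. Each $Q(x)$ is therefore contained in a
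maximal element of $\{Q(y):y\in\Omega\}$. The family $\cQ$ of these maximal cubes is disjoint and covers
$\Omega$. If $Q\in\cQ$ and $y\in Q\cap\Omega$, then $Q(y)\subset Q$ by maximality, so that
\begin{equation}\label{side}
\rho(y)<4\delta_Q .
\end{equation}
It follows that $f(y)\rho^d(y)\leq Cp_Q$ and $\Gamma_Q\leq C\log(2+(1+|y|)/\rho(y))$. Thus
$p_Q^{1-2\beta/d}\Gamma_Q$ is at most $C$ times the contribution of $Q$ to the integral \eqref{cp}, and
\eqref{cr} holds for $A$ large enough.
\end{proof}

\begin{proof}[Proof of Remark \ref{incl}]
In the three cases, $f$ is bounded and has a moment of some positive order. By the H\"older inequality,
$\int f^{1-\e}<\infty$ for $\e$ small, and \eqref{cl} follows. It suffices to find $\rho$ satisfying the local
assumption of Proposition \ref{crit} with some $s>d/4$, and such that $\int(f\rho^d)^{-\lambda}f<\infty$ for some
$\lambda>1/2$. Indeed, we then have $\int\rho^{-d\lambda}f<\infty$, so that the logarithm in \eqref{cp} has
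moments of all orders, and \eqref{cp} holds for $\beta<\lambda d/2$. Below, $c>0$ is small and the local
assumption follows from the Taylor formula.

\vip

In \cite{bs}, there is a function $M=M_{f,s}\geq1$ such that the derivatives of order $j<s$ at $x$ are bounded by
$f(x)M^j(x)$, the $C^s$ seminorm on the Euclidean ball with center $x$ and radius $1/M(x)$ is bounded by
$f(x)M^s(x)$, and $\int(M^d/f)^\lambda f<\infty$. We take $\rho=c/M$.

\vip

In \cite{bsy}, $s>d/2$ and, for each $\e>0$, the derivatives and the local H\"older constant at $x$ are
$O(f^{1-\e}(x))$, on a ball of radius at least a multiple of $f^\e(x)$. We may thus take $\rho=cf^\e$ for any
$\e>0$. The moment of order larger than $d$ gives $\int f^{1/2-\e'}<\infty$ for some $\e'>0$, which suffices.

\vip

In \cite{df} with $d\geq2$, there is a bounded function $R\geq f$ such that, on a ball of fixed radius around $x$,
the derivatives of order at most $s=\lfloor d/2\rfloor$ are bounded by $CR(x)$ and
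$|\nabla f(y)-\nabla f(x)|\leq CR(x)|y-x|$. Since $f\geq0$, this forces $|\nabla f|\leq C\sqrt{fR}$, and we may
take $\rho=c\sqrt{f/R}$. For $\lambda$ close to $1/2$, we have
$(f\rho^d)^{-\lambda}f\leq CR^{d/4}f^{1/2-d/4-\e}$, which is assumed there to be integrable on $\{f>0\}$.
\end{proof}

\subsection{Examples}

Condition \eqref{cl} is clear in all the examples of Subsection \ref{ex}. For (a)-(d), we apply
Proposition \ref{crit} with any integer $s>\beta$. Recall that $\theta=2\beta/d<1$.

\vip

\noindent{\bf(a)} Take $\rho(x)=1/(1+\|x\|)$. Then $f(x+\rho(x)z)/f(x)$ is the exponential of a polynomial in $z$
with bounded coefficients. The integrand of \eqref{cp} is $f^{1-\theta}$ times a function of polynomial growth.

\vip

\noindent{\bf(b)} Since $|D^jf(x)|\leq C_jf(x)(1+\|x\|)^{-j}$, we can take $\rho(x)=(1+\|x\|)/(4d)$. The integrand
of \eqref{cp} is at most $C(1+\|x\|)^{-d-a(1-\theta)}$.

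\vip

\noindent{\bf(c)} Take $\rho(x)=(\|x\|\land1)/(4d)$. The integrand decays exponentially at infinity, and is at most
$C\|x\|^{-d+(a+d)(1-\theta)}\log(2+1/\|x\|)$ near the origin.

\vip

\noindent{\bf(d)} Take for $\rho(x)$ half of the minimum of $1$ and of the distance from $x$ to the boundary of the
support, and argue as in (c).

\vip

\noindent{\bf(e)} We keep the cubes built for $f_0$ in (a). Their sides are at most $1/2$ and satisfy \eqref{side},
so that $3Q$ meets $B(0,L)$ for only finitely many of them. For these, the mass $p_Q$, the bounds on $f_Q$ and
$\|f_Q\|_\beta$ are controlled in terms of $L$. For the other ones, nothing has changed. Finally, \eqref{cu} holds
because $f_0/L\leq f\leq Lf_0$.

\vip

We end with the lower bound, whose argument is that of \cite{br,bm}.

\begin{proof}[Proof of Remark \ref{low}]
Let $f_1$ be a smooth positive density, equal to a constant $c_1$ on $[0,1]^d$ and to $f_0$ outside a compact set.
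Let $\psi\neq0$ be smooth, supported in $(0,1)^d$, with $|\psi|\leq1/2$ and $\int\psi=0$. For $J\geq1$ and signs
$\epsilon_i=\pm1$ indexed by $i\in\{0,\dots,J-1\}^d$, set
$$
f_{J,\epsilon}(x)=f_1(x)+c_1J^{-\beta}\sum_i\epsilon_i\psi(Jx-i).
$$
The perturbation has $W^{j,2}$ norm $O(J^{j-\beta})$ for each integer $j\geq0$, and is thus bounded in
$W^{\beta,2}$ by interpolation. Hence $f_1$ and all the $f_{J,\epsilon}$ belong to one family $\cF$ as in (e). Since
$\int(f_{J,\epsilon}-f_1)\log f_1=0$,
$$
H(f_1)-H(f_{J,\epsilon})=\intrd f_{J,\epsilon}\log(f_{J,\epsilon}/f_1)\geq cJ^{-2\beta}.
$$
Let $P$ be the law of the sample under $f_1$, and let $P'$ be the average over $\epsilon$ of its laws under the
$f_{J,\epsilon}$. With $c_2=c_1\int\psi^2\leq1/4$ and independent uniform signs $\epsilon_i$,
$$
\int\Big(\frac{\dd P'}{\dd P}\Big)^2\dd P=\E\Big[\Big(1+c_2J^{-2\beta-d}\sum_i\epsilon_i\Big)^{N+1}\Big]
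\leq\exp\Big(\frac{c_2^2(N+1)^2}{2J^{4\beta+d}}\Big).
$$
For $J=\lceil(N+1)^{2/(4\beta+d)}\rceil$, this is at most $e^{1/32}$, so that the total variation distance between
$P$ and $P'$ is less than $1/2$. By Le Cam's method, every estimator has maximal quadratic risk at least
$cJ^{-4\beta}\geq cN^{-8\beta/(4\beta+d)}$ on $\cF$. The exponent $8\beta/(4\beta+d)$ is smaller than $1$ when
$\beta<d/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} T.B. Berrett, R.J. Samworth, Efficient functional estimation and the super-oracle phenomenon,
{\it Ann. Statist.} 51 (2023), 668--690.

\bibitem{bsy} T.B. Berrett, R.J. Samworth, M. Yuan, Efficient multivariate entropy estimation via $k$-nearest
neighbour distances, {\it Ann. Statist.} 47 (2019), 288--318.

\bibitem{bcg} G. Biau, F. C\'erou, A. Guyader, On the rate of convergence of the bagged nearest neighbor estimate,
{\it J. Mach. Learn. Res.} 11 (2010), 687--712.

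\bibitem{bd} G. Biau, L. Devroye, {\it Lectures on the nearest neighbor method}, Springer, 2015.

\bibitem{bb} P.J. Bickel, L. Breiman, Sums of functions of nearest neighbor distances, moment bounds, limit theorems
and a goodness of fit test, {\it Ann. Probab.} 11 (1983), 185--214.

\bibitem{br} P.J. Bickel, Y. Ritov, Estimating integrated squared density derivatives: sharp best order of
convergence estimates, {\it Sankhy\=a Ser. A} 50 (1988), 381--393.

\bibitem{bm} L. Birg\'e, P. Massart, Estimation of integral functionals of a density, {\it Ann. Statist.} 23 (1995),
11--29.

\bibitem{brm} H. Brezis, P. Mironescu, Gagliardo-Nirenberg inequalities and non-inequalities: the full story,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1355--1376.

\bibitem{ch} S. Chatterjee, A new method of normal approximation, {\it Ann. Probab.} 36 (2008), 1584--1610.

\bibitem{df} S. Delattre, N. Fournier, On the Kozachenko-Leonenko entropy estimator,
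{\it J. Statist. Plann. Inference} 185 (2017), 69--93. Statements are numbered as in arXiv:1602.07440.

\bibitem{dfg} E. Demirkaya, Y. Fan, L. Gao, J. Lv, P. Vossler, J. Wang, Optimal nonparametric inference with
two-scale distributional nearest neighbors, {\it J. Amer. Statist. Assoc.} 119 (2024), 297--307.

\bibitem{dg} L. Devroye, L. Gy\"orfi, On the consistency of the Kozachenko-Leonenko entropy estimate,
{\it IEEE Trans. Inform. Theory} 68 (2022), 1178--1185.

\bibitem{es} B. Efron, C. Stein, The jackknife estimate of variance, {\it Ann. Statist.} 9 (1981), 586--596.

\bibitem{gn} E. Gin\'e, R. Nickl, A simple adaptive estimator of the integrated square of a density,
{\it Bernoulli} 14 (2008), 47--61.

\bibitem{hjww} Y. Han, J. Jiao, T. Weissman, Y. Wu, Optimal rates of entropy estimation over Lipschitz balls,
{\it Ann. Statist.} 48 (2020), 3228--3250.

\bibitem{ho} W. Hoeffding, A class of statistics with asymptotically normal distribution,
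{\it Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{jgh} J. Jiao, W. Gao, Y. Han, The nearest neighbor information estimator is adaptively near minimax
rate-optimal, {\it Advances in Neural Information Processing Systems} 31 (2018).

\bibitem{kl} L.F. Kozachenko, N.N. Leonenko, Sample estimate of the entropy of a random vector,
{\it Probl. Inform. Transm.} 23 (1987), 95--101.

\bibitem{la} B. Laurent, Efficient estimation of integral functionals of a density, {\it Ann. Statist.} 24 (1996),
659--681.

\bibitem{py} M.D. Penrose, J.E. Yukich, Limit theory for point processes in manifolds,
{\it Ann. Appl. Probab.} 23 (2013), 2161--2211.

\end{thebibliography}

\end{document}
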